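\documentclass{amsart}
\usepackage{amssymb}
\usepackage{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Bi}{\mathsf{Bi}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Ac}{\mathsf{Ac}}
\newcommand{\Chf}{\mathfrak{Ch}}
\newcommand{\homf}{\mathfrak{H}om}
\newcommand{\mfG}{\mathfrak{G}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\sis}{\mcS_{sis}}
\newcommand{\qis}{\mcS_{qis}}
\newcommand{\bbH}{\mathbb{H}}
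\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{Explicit tilting and unbounded derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be any abelian category, and let $\B$ be the heart of a bounded $t$-structure on $\mcD^b(\A)$ that is concentrated in $l+1$ consecutive degrees. We describe the DG derived category of $\B$, bounded or not, by complexes in $\A$ with a decoration of length $l$, and we determine when forgetting the decoration is an equivalence $\mcD(\B)\to\mcD(\A)$. It follows that two abelian categories have equivalent $\mcD^-$ if and only if they have equivalent $\mcD^+$, if and only if there is an equivalence of finite amplitude between their bounded derived categories. In that case their unbounded derived categories are equivalent as well. Examples show that these results are sharp.
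\end{abstract}

\maketitle

\section{Introduction}

Tilting an abelian category $\A$ at a torsion pair, in the sense of Happel, Reiten and Smal\o\ \cite{HRS}, produces a second abelian category $\B$ inside $\mcD^b(\A)$. The construction comes from the representation theory of finite dimensional algebras. It is now equally common in geometry, where repeated tilts supply hearts for Bridgeland's stability conditions \cite{Br}. These hearts often lack injectives, projectives and infinite sums. Two questions arise for any of them: how can $\mcD(\B)$ be described in terms of $\A$, and when is it equivalent to $\mcD(\A)$?

For a single tilt, Noohi \cite{No} answered the first question by identifying $\mcD(\B)$ with a category of \emph{decorated complexes} in $\A$, localized at quasi-isomorphisms. His DG version of this result \cite[Theorem 1.2]{No} is for complexes bounded on at least one side, and it assumes that each of $\A$ and $\B$ has enough injectives or enough projectives.

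The second question is well understood for bounded complexes. A general criterion is due to Beilinson, Bernstein and Deligne \cite{BBD}. Chen, Han and Zhou \cite{CHZ} showed that an essentially surjective realization functor $\mcD^b(\B)\to\mcD^b(\A)$ is an equivalence, and that for a single tilt it is enough to have $\A$ in the essential image. For recent work based on their criterion see \cite{Pa,HH}.

For unbounded complexes, realization functors have been constructed by Virili \cite{Vi} and by Canonaco, Neeman and Stellari \cite{CNS}, but equivalences have been obtained only under further hypotheses. The case of a tilting or cotilting torsion pair is treated in \cite{BvdB,Ch}, and higher analogues of it in \cite{FMS,Fi}. Virili's criterion requires, among other things, a heart with enough injectives and nearly exact products, or the dual; see \cite{PaV} for its use over rings. Passing from $\mcD^b$ to $\mcD$ is not a formality. For the dual numbers $R$, the inclusion of finitely generated modules in all modules induces a fully faithful functor on $\mcD^b$, and a functor on $\mcD$ which is not full \cite{PS}.

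In this paper we answer both questions for all $\A$, for all boundedness conditions, and for all hearts $\B$ whose inclusion extends to a triangle functor $\mcD(\B)\to\mcD(\A)$ at all. The main tool is the \emph{bounded} derived category of the abelian category $\Ch(\A)$ of \emph{unbounded} complexes. It has $\mcD(\A)$ as a Verdier quotient, and it contains $\Ch(\B)$ as a heart. This turns questions about unbounded complexes into questions about bounded $t$-structures, to which the criterion of \cite{BBD} applies. The idea of presenting complexes in a heart as a heart goes back to the filtered derived categories of \cite{BBD,Be}, and it is also used in \cite{Vi}.

\medskip

\noindent{\bf Outline of the main results}

\medskip

Let $\B\subset\mcD^b(\A)$ be the heart of a bounded $t$-structure. We call $\B$ \emph{$l$-intermediate} if its objects have cohomology only in degrees $[-l,0]$. The $1$-intermediate hearts are the HRS-tilts, and $l$ successive tilts inside $\mcD^b(\A)$ give an $l$-intermediate heart. A \emph{decoration of length $l$} on a complex $E$ in $\A$ consists of
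\begin{itemize}
\item[$\diamond$] subobjects $E^i=M^i_0\supseteq M^i_1\supseteq\cdots\supseteq M^i_l$, for $i\in\bbZ$, such that $d(M^i_j)\subseteq M^{i+1}_{j-1}$ for $1\leq j\leq l$.
\end{itemize}
It is \emph{compatible} with $\B$ if
\begin{itemize}
\item[$\blacktriangleright$] for every $n$, the complex $M^{n-l}_l\to M^{n-l+1}_{l-1}/M^{n-l+1}_l\to\cdots\to M^n_0/M^n_1$, placed in degrees $[-l,0]$, belongs to $\B$.
\end{itemize}
For $l=1$ these are Noohi's notions. Let $*$ be one of $b,+,-,\emptyset$. The compatibly decorated complexes with boundedness condition $*$ form a DG category $\Chf^*(\A,\B)$, whose underlying category we denote by $\Ch^*(\A,\B)$.

\begin{thm}\label{T:model}
Let $\A$ be an abelian category and $\B$ an $l$-intermediate heart. For every $*$ there is a DG functor $\mfG\colon\Chf^*(\A,\B)\to\Chf^*(\B)$ that induces a quasi-equivalence of the DG quotients by the acyclic complexes,
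$$\Chf^*(\A,\B)/\Ac\ \cong\ \Chf^*(\B)/\Ac.$$
In particular, $\Ch^*(\A,\B)$ localized at quasi-isomorphisms is triangle equivalent to $\mcD^*(\B)$.
\end{thm}

Forgetting the decoration therefore defines a triangle functor
$$\Phi^*\colon\mcD^*(\B)\to\mcD^*(\A),$$
which comes with a DG lift and extends the inclusion of $\B$. The hypothesis on $\B$ is necessary: if no shift of $\B$ is $l$-intermediate for any $l$, then no triangle functor $\mcD(\B)\to\mcD(\A)$ extends the inclusion (Proposition \ref{P:necessary}).

We call $\B$ \emph{effaceable} if every morphism $X\to Y[k]$ in $\mcD^b(\A)$, with $X,Y\in\B$ and $k>0$, is killed by some epimorphism $X'\to X$ of $\B$.

\begin{thm}\label{T:equiv}
For an $l$-intermediate heart $\B$, the following are equivalent:
\begin{itemize}
\item[(a)] $\Phi^*$ is an equivalence for every $*$;
\item[(b)] $\Phi^*$ is essentially surjective for some $*$;
\item[(c)] every complex concentrated in $l$ consecutive degrees is isomorphic in $\mcD(\A)$ to one that admits a compatible decoration;
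\item[(d)] $\B$ is effaceable.
\end{itemize}
For no $l\geq1$ can ``$l$ consecutive degrees'' be replaced by ``$l-1$ consecutive degrees'' in {\rm(c)}.
\end{thm}

Thus the theorem of \cite{CHZ} that it suffices to test objects of $\A$ is the case $l=1$ of a general statement, and it fails for $l\geq2$. By \cite[Theorem A]{CHZ}, the condition in the next corollary characterizes the torsion pairs for which $\Phi^b$ is an equivalence. Theorem \ref{T:equiv} then settles the unbounded case.

\begin{cor}
Let $\B$ be the HRS-tilt of $\A$ at a torsion pair $(\mcT,\mcF)$. Then $\Phi\colon\mcD(\B)\to\mcD(\A)$ is an equivalence if and only if every $A\in\A$ fits in an exact sequence
$$0\to F^0\to F^1\to A\to T^0\to T^1\to0,\qquad F^i\in\mcF,\ T^i\in\mcT,$$
whose class in $\Ext^3_\A(T^1,F^0)$ is zero. The same holds for $\Phi^+$ and $\Phi^-$.
\end{cor}

Our last result compares the various notions of derived equivalence. Results of this type are due to Rickard \cite{Ri} for module categories; see \cite{PV,Vi} for categories with a projective generator or an injective cogenerator. We say that a triangle functor $F\colon\mcD^b(\B)\to\mcD^b(\A)$ has \emph{finite amplitude} if the objects $F(X)$, $X\in\B$, all have their cohomology in one finite interval of degrees.

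\begin{thm}\label{T:morita}
For arbitrary abelian categories $\A$ and $\B$, the following are equivalent:
\begin{itemize}
\item[(a)] there is a triangle equivalence $\mcD^-(\B)\cong\mcD^-(\A)$;
\item[(b)] there is a triangle equivalence $\mcD^+(\B)\cong\mcD^+(\A)$;
\item[(c)] there is a triangle equivalence $\mcD(\B)\cong\mcD(\A)$ that restricts to an equivalence of the bounded derived categories;
\item[(d)] there is a triangle equivalence $\mcD^b(\B)\cong\mcD^b(\A)$ of finite amplitude.
\end{itemize}
\end{thm}

Finite amplitude is automatic if $\A$ has countable products or countable coproducts (Corollary \ref{C:automatic}). In general, neither of the conditions $\mcD^b(\B)\cong\mcD^b(\A)$ and $\mcD(\B)\cong\mcD(\A)$ implies the other; see \S\ref{SS:examples}.

\tableofcontents

\section{A short review of hearts}

All abelian categories are small in a suitable universe, and linear over a fixed commutative ring, which may be $\bbZ$. We write $\mcD^{\leq n}$, $\mcD^{\geq n}$ for the standard $t$-structure on $\mcD^b(\A)$, and $\tau$, $\sigma$ for the canonical and the brutal truncations. A {\bf heart} is always the heart of a bounded $t$-structure. For a heart $\B\subset\mcD^b(\A)$ the corresponding notation is $\mcD_\B^{\leq n}$, $\mcD_\B^{\geq n}$, $\tau^\B$, and the cohomology functors are $\bbH^n\colon\mcD^b(\A)\to\B$.

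\begin{lem}\label{L:amplitude}
We have $\B\subset\mcD^{\leq b}$ if and only if $\A\subset\mcD_\B^{\geq-b}$, and $\B\subset\mcD^{\geq a}$ if and only if $\A\subset\mcD_\B^{\leq-a}$. In particular, if $\B$ is $l$-intermediate, then
\begin{equation}\label{E:aisles}
\mcD^{\leq-l}\subseteq\mcD_\B^{\leq0}\subseteq\mcD^{\leq0},\qquad
\mcD^{\geq0}\subseteq\mcD_\B^{\geq0}\subseteq\mcD^{\geq-l}.
\end{equation}
\end{lem}

\begin{proof}
The first two conditions both say that $\Hom(\B[i],\A)=0$ for $i>b$. The other two both say that $\Hom(\A,\B[i])=0$ for $i<a$.
\end{proof}

A {\bf realization functor} is a triangle functor $\mcD^b(\B)\to\mcD^b(\A)$ that extends the inclusion of $\B$. It is automatically $t$-exact.

\begin{prop}[\cite{BBD}, \S3.1; \cite{Be}, Appendix; \cite{CHZ}, \S2]\label{P:BBD}
Every heart in the bounded derived category of an abelian category has a realization functor. A realization functor is an equivalence if and only if the heart is effaceable.
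\end{prop}

In \cite[Lemma 2.1 and Corollary 2.8]{CHZ} the condition is that every $X\to Y[k]$ be a composite of $k$ morphisms of degree one between objects of $\B$. This is the same as effaceability. Indeed, a morphism $X\to Y[1]$ is killed by the epimorphism of the extension it classifies, and a morphism killed by an epimorphism with kernel $X_1$ factors through $X\to X_1[1]$.

\begin{lem}\label{L:strict}
Let $\C$ be abelian, and let $\mcH\subset\mcD^b(\C)$ be an $l$-intermediate heart. Let $\mcH^{st}$ be the category of complexes concentrated in degrees $[-l,0]$ that belong to $\mcH$, with chain maps as morphisms. Then $\mcH$ is the localization of $\mcH^{st}$ at quasi-isomorphisms, and every arrow of $\mcH$ is isomorphic to the image of an arrow of $\mcH^{st}$.
\end{lem}

\begin{proof}
Let $\mcH'$ consist of all bounded complexes that belong to $\mcH$, and chain maps. It is closed under quasi-isomorphisms, and so under cylinders. Hence inverting quasi-isomorphisms in $\mcH'$ identifies homotopic maps, and the calculus of roofs between its objects takes place within $\mcH'$. This proves both claims for $\mcH'$. The functor $\tau_{\geq-l}\tau_{\leq0}\colon\mcH'\to\mcH^{st}$ is the identity on $\mcH^{st}$, and it is linked to the identity of $\mcH'$ by natural quasi-isomorphisms. The claims for $\mcH^{st}$ follow.
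\end{proof}

We use DG quotients in the sense of Drinfeld \cite{Dr}. The quotient of a pretriangulated DG category by a full pretriangulated subcategory is pretriangulated, and its $H^0$ is the Verdier quotient. A DG functor between pretriangulated DG categories is a quasi-equivalence as soon as it is an equivalence on $H^0$.

\section{Double complexes and complexes in $\B$}\label{S:double}

Fix $*$, and put
$$\Bi^*(\A):=\Ch^b(\Ch^*(\A)),\qquad\mcE^*(\A):=\mcD^b(\Ch^*(\A)).$$
An object $\bfX$ of either category is a double complex. We may view it as a finite sequence of {\bf rows} $\bfX_a\to\cdots\to\bfX_b$ in $\Ch^*(\A)$. We may also view it as a complex of {\bf columns}
$$\cdots\to{}^{n-1}X\xrightarrow{\ \partial\ }{}^nX\xrightarrow{\ \partial\ }{}^{n+1}X\to\cdots,$$
each of which is a complex in $\A$ concentrated in degrees $[a,b]$. The morphisms inverted in $\mcE^*(\A)$ are the columnwise quasi-isomorphisms, and each column defines a triangle functor $\mcE^*(\A)\to\mcD^b(\A)$.

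\subsection{The total complex}

We set $\Tot\bfX=\bigoplus_n{}^nX[-n]$, with $\partial$ added to the differential of the summands. The sum is finite in each degree. Since there are only finitely many rows, we get a triangle functor $\Tot\colon\mcE^*(\A)\to\mcD^*(\A)$. Let $\mcN^*(\A)$ be its kernel. The next result is a variant of the description of a stable category as a quotient of a bounded derived category \cite{KV,Ri2}.

\begin{prop}\label{P:tot}
\begin{itemize}
\item[(i)] $\Tot$ induces an equivalence $\mcE^*(\A)/\mcN^*(\A)\to\mcD^*(\A)$. An inverse is induced by the inclusion $\Ch^*(\A)\subset\mcE^*(\A)$.
\item[(ii)] $\mcN^*(\A)$ is the only thick subcategory of $\mcE^*(\A)$ that meets $\Ch^*(\A)$ exactly in the acyclic complexes.
\end{itemize}
\end{prop}

\begin{proof}
The quotient in (i) is the localization of $\Bi^*(\A)$ at the class $\mathcal W$ of morphisms whose $\Tot$ is a quasi-isomorphism. For $a\leq0\leq b$, let $\Bi_{[a,b]}$ consist of the double complexes with rows in degrees $[a,b]$.

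Suppose $a<0$ and $\bfX\in\Bi_{[a,b]}$. Let $j\colon\bfX_a\to I$ be the natural monomorphism into the cone $I\in\Ch^*(\A)$ of the identity of $\bfX_a$. Define
$$\bfX^\sharp=[\,\bfX_a\xrightarrow{(d,j)}\bfX_{a+1}\oplus I\xrightarrow{(d,0)}\bfX_{a+2}\to\cdots\,],\qquad\bfX^\flat=\tau_{\geq a+1}\bfX^\sharp.$$
The projection $\bfX^\sharp\to\bfX$ is an epimorphism whose kernel is the single contractible row $I$. The map $\bfX^\sharp\to\bfX^\flat$ is an isomorphism in $\mcE^*(\A)$, because $(d,j)$ is a monomorphism. Both maps are natural and lie in $\mathcal W$, and both are identities when $\bfX\in\Bi_{[a+1,b]}$. So the inclusion $\Bi_{[a+1,b]}\subset\Bi_{[a,b]}$ becomes an equivalence when $\mathcal W$ is inverted. The dual construction removes the last row when $b>0$. Localization commutes with increasing unions, and the localization of $\Bi_{[0,0]}$ is $\mcD^*(\A)$. Since $\Tot$ is the identity on $\Bi_{[0,0]}$, this proves (i).

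A thick subcategory as in (ii) contains $I$, so it contains $\bfX$ if and only if it contains $\bfX^\flat$. The same holds for the dual construction. It is therefore determined by its intersection with $\Bi_{[0,0]}$.
\end{proof}

\subsection{The category $\Ch^*(\B)$ as a heart}

From now until the end of Section \ref{S:forget}, $\B$ is an $l$-intermediate heart in $\mcD^b(\A)$. Let $\mcE_\B^{\leq n}$ (respectively, $\mcE_\B^{\geq n}$) consist of the objects of $\mcE^*(\A)$ with all columns in $\mcD_\B^{\leq n}$ (respectively, $\mcD_\B^{\geq n}$). Let $\mcH=\mcE_\B^{\leq0}\cap\mcE_\B^{\geq0}$. Regarding the columns as objects of $\B$ gives a functor
$$c\colon\mcH\to\Ch^*(\B).$$

\begin{thm}\label{T:heart}
The pair $(\mcE_\B^{\leq0},\mcE_\B^{\geq0})$ is a bounded $t$-structure on $\mcE^*(\A)$. Its heart $\mcH$ is $l$-intermediate, and $c$ is an equivalence. If $\B$ is effaceable, so is $\mcH$.
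\end{thm}

We begin with an adjunction. Let $\Gr^*(\A)$ be the abelian category of graded objects of $\A$ with boundedness condition $*$. In a product of abelian categories, roofs may be chosen componentwise. Hence $\mcD^b(\Gr^*(\A))$ is the category of families $V=({}^nV)_{n\in\bbZ}$ in $\mcD^b(\A)$ whose support satisfies $*$ and whose cohomology is bounded uniformly in $n$, with all families of morphisms. By \eqref{E:aisles}, it contains $\Gr^*(\B)$ and is stable under $\tau^\B$.

The forgetful functor $U\colon\Ch^*(\A)\to\Gr^*(\A)$ has the left adjoint $L$ given by ${}^n(LV)={}^nV\oplus{}^{n-1}V$ and $\partial(v,w)=(0,v)$. Both functors are exact, so they remain adjoint on derived categories:
\begin{equation}\label{E:adj}
\Hom_{\mcE^*(\A)}(LV,\bfY)=\prod_n\Hom_{\mcD^b(\A)}({}^nV,{}^nY).
\end{equation}
The counit is an epimorphism of double complexes, and its kernel $\bfX'$ has columns ${}^nX'\cong{}^{n-1}X$. We obtain a triangle
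\begin{equation}\label{E:counit}
\bfX'\to LU\bfX\to\bfX\to\bfX'[1].
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:heart}]
\emph{Orthogonality.} Let $\bfX\in\mcE_\B^{\leq0}$ and $\bfY\in\mcE_\B^{\geq1}$. By \eqref{E:adj} and \eqref{E:counit}, any morphism $\bfX\to\bfY$ factors through $\bfX'[1]\in\mcE_\B^{\leq-1}$. After $l$ such steps it factors through an object of $\mcE_\B^{\leq-l}$. For the standard $t$-structure of $\mcE^*(\A)$, this object lies in degrees $\leq-l$, while $\bfY$ lies in degrees $\geq1-l$. So the morphism is zero.

\emph{Truncation.} Given $\bfX$, put $\bfX(0)=\bfX$ and define inductively
$$V(m)=\tau^\B_{\leq-m}U\bfX(m),\qquad\bfX(m+1)=\Cone\big(LV(m)\to\bfX(m)\big).$$
On every column, the map $LV(m)\to\bfX(m)$ is an epimorphism on $\bbH^{-m}$, and its source has $\bbH^i=0$ for $i>-m$. The long exact sequence shows that the columns of $\bfX(m+1)$ have $\bbH^{-m}=0$, and have the same $\bbH^i$ as those of $\bfX(m)$ for $i>-m$. So the columns of $\bfX(l)$ have $\bbH^i=0$ for $-l<i\leq0$.

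Each of these columns is thus an extension of an object of $\mcD_\B^{\geq1}\subseteq\mcD^{\geq1-l}$ by an object of $\mcD_\B^{\leq-l}\subseteq\mcD^{\leq-l}$. This extension must be its standard truncation triangle. Consequently, the standard truncations in $\mcE^*(\A)$ satisfy
$$\tau_{\leq-l}\bfX(l)\in\mcE_\B^{\leq-l},\qquad\tau_{\geq1-l}\bfX(l)\in\mcE_\B^{\geq1}.$$
By the octahedral axiom, the fiber of $\bfX\to\tau_{\geq1-l}\bfX(l)$ is an iterated extension of $LV(0),\dots,LV(l-1)$ and $\tau_{\leq-l}\bfX(l)$. Hence it lies in $\mcE_\B^{\leq0}$. We have a $t$-structure, and by \eqref{E:aisles} it is bounded with $l$-intermediate heart.

\emph{The heart.} The functor $c$ is exact, since it is induced by triangle functors on the columns. For $V\in\Gr^*(\B)$ it takes $LV$ to the complex in $\B$ defined by the same formula. By \eqref{E:adj} and the analogous adjunction for $\B$, it is bijective on $\Hom(LV,\bfY)$ for all $\bfY\in\mcH$. For $\bfX\in\mcH$, the triangle \eqref{E:counit} is a short exact sequence in $\mcH$. Using it twice, we present $\bfX$ as the cokernel of a morphism $LV'\to LV$ with $V,V'\in\Gr^*(\B)$. So $c$ is fully faithful. Every object of $\Ch^*(\B)$ has a presentation of the same kind, which lifts to $\mcH$. So $c$ is essentially surjective.

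\emph{Effaceability.} Let $f\colon\bfX\to\bfY[k]$ with $\bfX,\bfY\in\mcH$ and $k>0$. For each $n$, choose an epimorphism ${}^nV\to{}^nX$ in $\B$ that kills the $n$th column of $f$, taking ${}^nV=0$ when ${}^nX=0$. The adjoint map $LV\to\bfX$ is an epimorphism in $\mcH$, and by \eqref{E:adj} it kills $f$.
\end{proof}

\subsection{Comparison of cohomologies}

\begin{lem}\label{L:cohomology}
Let $\bfX\in\mcH$.
\begin{itemize}
\item[(i)] If $H^i(\Tot\bfX)=0$ for $n-l\leq i\leq n$, then $H^n(c\bfX)=0$.
\item[(ii)] If $H^n(c\bfX)=0$ for $i\leq n\leq i+l$, then $H^i(\Tot\bfX)=0$.
\end{itemize}
In particular, $\Tot\bfX$ is acyclic, or has bounded cohomology, if and only if the same is true of $c\bfX$.
\end{lem}

\begin{proof}
Each statement involves only finitely many columns, so we may discard the others. Then $\Tot\bfX$ is bounded and has a finite filtration with subquotients ${}^nX[-n]$. The spectral sequence of this filtration for $\bbH$ has $c\bfX$ as its only nonzero row. Therefore $\bbH^n(\Tot\bfX)\cong H^n(c\bfX)$. The claims now follow from $\A\subset\mcD_\B^{[0,l]}$ and $\B\subset\mcD^{[-l,0]}$, respectively.
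\end{proof}

\section{Decorated complexes of length $l$}

Longer decorations are considered in \cite[\S9.5]{No}, without any condition on the differential. The condition $d(M^i_j)\subseteq M^{i+1}_{j-1}$ that we impose is empty for $l=1$.

\subsection{Decorations as filtrations}

Put $M^i_j=E^i$ for $j<0$ and $M^i_j=0$ for $j>l$, and set $F^nE^i=M^i_{n-i}$. A decoration of length $l$ is then the same as a decreasing filtration of $E$ by subcomplexes with
$$F^nE^i=E^i\ \text{ for }n\leq i,\qquad F^nE^i=0\ \text{ for }n>i+l.$$
The complex $\gr^nE$ is concentrated in degrees $[n-l,n]$, and compatibility means that $(\gr^nE)[n]\in\B$ for all $n$. The morphisms of $\Ch^*(\A,\B)$ are the filtered chain maps.

Let $\qis$ be the class of morphisms that are quasi-isomorphisms of the underlying complexes. Let $\sis$ be the class of those that are quasi-isomorphisms on every $\gr^n$. We have $\sis\subseteq\qis$, because in any finite range of degrees $E$ agrees with the finitely filtered complex $F^aE/F^bE$ for $a\ll0\ll b$.

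\subsection{The DG structure}

For a graded map $g\colon E\to E'$ of degree $k$, write $Dg=dg-(-1)^kgd$. The morphisms of degree $k$ in $\Chf^*(\A,\B)$ are the $g$ such that both $g$ and $Dg$ respect the subobjects $M^i_j$, that is,
$$g(F^nE)\subseteq F^{n+k}E',\qquad(Dg)(F^nE)\subseteq F^{n+k+1}E'.$$
These maps are closed under $D$ and under composition, and forgetting the decoration is a DG functor to $\Chf^*(\A)$. For $l=1$ we recover the hom complexes of \cite[\S9.2]{No}, which are quasi-isomorphic to the quotient complexes used there from \cite[Corollary 9.2]{No} on.

We decorate $E[1]$ by $F^n(E[1])=(F^{n+1}E)[1]$. For a morphism $f\colon E\to E'$ of $\Ch^*(\A,\B)$, we give $\Cone(f)=E'\oplus E[1]$ the direct sum filtration. Since $f$ preserves $F^{n+1}$, we have a direct sum of complexes
$$\gr^n\Cone(f)=\gr^nE'\oplus(\gr^{n+1}E)[1].$$
So the shift and the cone are compatibly decorated. The inclusions and projections of the two summands of the cone are morphisms of $\Chf^*(\A,\B)$. Hence this DG category has shifts and cones, and it is pretriangulated. It also has cylinders, so inverting $\qis$ identifies homotopic maps. As for ordinary complexes, it follows that
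\begin{equation}\label{E:H0}
H^0\big(\Chf^*(\A,\B)/\Ac\big)\cong\qis^{-1}\Ch^*(\A,\B).
\end{equation}

\subsection{From decorated complexes to double complexes}

Let $\mcH^{st}$ be as in Lemma \ref{L:strict}, for $\C=\Ch^*(\A)$. Its objects are the double complexes whose columns are concentrated in degrees $[-l,0]$ and lie in $\B$. The filtration $F^n\Tot\bfX=\bigoplus_{m\geq n}{}^mX[-m]$ defines a functor
$$\Tot\colon\mcH^{st}\to\Ch^*(\A,\B).$$

We construct a functor in the other direction. For $E\in\Ch^*(\A,\B)$, let $C_n$ be the complex with
$$C_n^i=F^nE^i\oplus F^{n+1}E^{i+1},\qquad\delta(x,y)=(dx-y,-dy).$$
It is a cone of $F^{n+1}E\to F^nE$, so $(x,y)\mapsto x$ induces a quasi-isomorphism $\pi\colon\tau_{\leq n}C_n\to\gr^nE$. The map $\partial(x,y)=(y,0)$ from $C_n$ to $C_{n+1}$ has degree one, squares to zero and anticommutes with $\delta$. We therefore obtain $RE\in\mcH^{st}$ with columns
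$${}^n(RE)=(\tau_{\leq n}C_n)[n]$$
and horizontal differential $\partial$. For $l=1$, these columns are the objects $\mathbb{E}$ used in \cite[Lemma 4.1]{No}.

\begin{lem}\label{L:R}
The functors $R$ and $\Tot$ induce inverse equivalences between $\sis^{-1}\Ch^*(\A,\B)$ and the localization of $\mcH^{st}$ at columnwise quasi-isomorphisms.
\end{lem}

\begin{proof}
Each functor takes one class of morphisms into the other. Define natural maps
$$\epsilon\colon\Tot RE\to E,\quad(x,y)\mapsto x;\qquad\eta\colon\bfX\to R\Tot\bfX,\quad u\mapsto(u,\partial u).$$
The first is a filtered chain map, because the first component of $(\delta+\partial)(x,y)$ is $dx$. It induces $\pi$ on $\gr^n$, so it lies in $\sis$. The second is a map of double complexes: if $\delta_X$ is the differential of ${}^nX[-n]$, then $\delta(u,\partial u)=(\delta_Xu,\partial\delta_Xu)$ and $\partial(u,\partial u)=(\partial u,0)$. On each column $\pi\eta=\id$, so $\eta$ is a columnwise quasi-isomorphism.
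\end{proof}

\section{The DG equivalence between $\Chf^*(\A,\B)/\Ac$ and $\Chf^*(\B)/\Ac$}

\subsection{The functor $\mfG$}

On objects we set $\mfG(E)=c(RE)$. Its $n$th term is isomorphic in $\B$ to $(\gr^nE)[n]$. For a morphism $g\colon E\to E'$ of degree $k$, define $\tilde g\colon C_n(E)\to C_{n+k}(E')$ by
$$\tilde g(x,y)=\big(gx,\ (Dg)x+(-1)^kgy\big).$$
Using $d(Dg)=(-1)^{k+1}(Dg)d$, one finds
$$\delta\tilde g=(-1)^k\tilde g\delta,\qquad
\partial\tilde g-(-1)^k\tilde g\partial=\widetilde{Dg},\qquad
\widetilde{g'g}=\tilde g'\tilde g.$$
By the first identity, $\tilde g$ gives chain maps ${}^n(RE)\to{}^{n+k}(RE')$, hence morphisms in $\B$. We let $\mfG(g)$ be this family. The other two identities say that $\mfG$ is a DG functor. Its underlying functor is $G=c\circ R\colon\Ch^*(\A,\B)\to\Ch^*(\B)$.

\begin{proof}[Proof of Theorem \ref{T:model}]
Lemma \ref{L:R}, Lemma \ref{L:strict} and Theorem \ref{T:heart} show that $G$ induces an equivalence
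$$\sis^{-1}\Ch^*(\A,\B)\cong\mcH\cong\Ch^*(\B).$$
They also show that every arrow of $\Ch^*(\B)$ is isomorphic to one of the form $G(f)$.

Since $\epsilon\colon\Tot RE\to E$ is a quasi-isomorphism, Lemma \ref{L:cohomology} shows that $E$ is acyclic if and only if $G(E)$ is. A DG functor preserves cones, so $f\in\qis$ if and only if $G(f)$ is a quasi-isomorphism. Hence a functor on $\Ch^*(\B)$ inverts quasi-isomorphisms exactly when its composite with $G$ inverts $\qis$. By the universal property of localization, $G$ induces an equivalence $\qis^{-1}\Ch^*(\A,\B)\to\mcD^*(\B)$. By \eqref{E:H0}, this is $H^0$ of the DG functor induced by $\mfG$ on the quotients. That DG functor is therefore a quasi-equivalence.
\end{proof}

\section{The forgetful functor $\Phi\colon\mcD(\B)\to\mcD(\A)$}\label{S:forget}

Let $\Phi^*\colon\mcD^*(\B)\to\mcD^*(\A)$ be the triangle functor that corresponds, under Theorem \ref{T:model}, to forgetting the decoration. These functors are compatible as $*$ varies. The map $\epsilon$ gives an isomorphism $\Phi^*\circ c\circ R\cong\Tot\circ R$, and $R$ exhibits $\mcH$ as a localization of $\Ch^*(\A,\B)$. Hence there is a natural isomorphism
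\begin{equation}\label{E:Phi}
\Phi^*(c\bfX)\cong\Tot\bfX,\qquad\bfX\in\mcH.
\end{equation}
Taking $\bfX$ with a single column, in position $0$, we see that $\Phi^b$ is a realization functor.

\subsection{The essential image}

We say that $W\in\mcD^b(\A)$ {\bf has enough cocycles} if there is a morphism $P\to W$, with $P\in\B$, that induces an epimorphism $P\to\bbH^0(W)$.

\begin{lem}\label{L:image}
Let $W\in\mcD^b(\A)$.
\begin{itemize}
\item[(i)] If $W$ is in the essential image of some $\Phi^*$, then $W$ has enough cocycles.
\item[(ii)] Suppose there are morphisms $0=W_{b+1}\to W_b\to\cdots\to W_a=W$ such that the cone of $W_{n+1}\to W_n$ lies in $\B[-n]$ for all $n$. Then $W$ is in the essential image of $\Phi^b$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $W\cong\Phi^*(Y)$. By \eqref{E:Phi} and Lemma \ref{L:cohomology}, $Y$ has bounded cohomology, so we may take it to be bounded. Apply the $t$-exact functor $\Phi^b$ to the inclusion of cocycles $Z^0(Y)\to Y$.

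(ii) We show by descending induction that $W_n\cong\Phi^b(Y_n)$ with $Y_n$ concentrated in degrees $\geq n$. The object $W_n$ is the fiber of a morphism $u\colon P[-n]\to\Phi^b(Y_{n+1}[1])$ with $P\in\B$. The target lies in $\mcD_\B^{\geq n}$, so $u$ is determined by the induced morphism $P\to H^{n+1}(Y_{n+1})=Z^{n+1}(Y_{n+1})$. Thus $u=\Phi^b(v)$ for a chain map $v\colon P[-n]\to Y_{n+1}[1]$. Take $Y_n=\Cone(v)[-1]$.
\end{proof}

\begin{lem}\label{L:efface}
If every complex concentrated in degrees $[-l,-1]$ has enough cocycles, then $\B$ is effaceable.
\end{lem}

\begin{proof}
Let $f\colon X\to Y[k]$ with $X,Y\in\B$ and $k>0$, and let $W$ be its fiber. The map $\bbH^0(W)\to X$ is an epimorphism. If $W$ has enough cocycles, the composite $P\to W\to X$ is an epimorphism that kills $f$.

As $W\in\mcD_\B^{\leq0}\subseteq\mcD^{\leq0}$, we may assume that $W$ is concentrated in degrees $\leq0$. Put $V=\sigma_{\geq-l}W$. The cone of $V\to W$ lies in $\mcD^{\leq-l-1}\subseteq\mcD_\B^{\leq-1}$, so $\bbH^0(V)\to\bbH^0(W)$ is an epimorphism. It is enough to show that $V$ has enough cocycles.

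Consider the triangle $V^0\to V\to V'\to V^0[1]$, where $V'=\sigma_{\leq-1}V$. It gives an exact sequence
\begin{equation}\label{E:four}
\bbH^0(V^0)\to\bbH^0(V)\to\bbH^0(V')\to\bbH^1(V^0).
\end{equation}
By hypothesis there is a morphism $P\to V'$, with $P\in\B$, that is an epimorphism on $\bbH^0$. Let $P_1$ be the kernel of $P\to\bbH^1(V^0)$. The composite $P_1\to V'\to V^0[1]$ is zero on $\bbH^0$. Since $V^0\in\mcD_\B^{\geq0}$, it factors through $\bbH^0(V^0)[1]$. It is therefore killed by an epimorphism $P_2\to P_1$ in $\B$, and $P_2\to V'$ lifts to $V$. We also have the morphism $\bbH^0(V^0)=\tau^\B_{\leq0}V^0\to V^0\to V$. By \eqref{E:four}, the sum $P_2\oplus\bbH^0(V^0)\to V$ is an epimorphism on $\bbH^0$.
\end{proof}

\subsection{The equivalence $\mcD(\B)\cong\mcD(\A)$}

\begin{proof}[Proof of Theorem \ref{T:equiv}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are immediate from the definition of $\Phi^*$. Lemmas \ref{L:image}(i) and \ref{L:efface} give (c)$\Rightarrow$(d).

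Assume (d), and fix $*$. By Theorem \ref{T:heart}, the heart $\mcH\cong\Ch^*(\B)$ in $\mcD^b(\Ch^*(\A))$ is effaceable. Proposition \ref{P:BBD}, applied to the abelian category $\Ch^*(\A)$, gives a triangle equivalence
$$\rho\colon\mcE^*(\B)=\mcD^b(\Ch^*(\B))\longrightarrow\mcE^*(\A)$$
whose restriction to $\Ch^*(\B)$ is inverse to $c$. By Lemma \ref{L:cohomology}, the thick subcategory $\rho^{-1}(\mcN^*(\A))$ meets $\Ch^*(\B)$ exactly in the acyclic complexes. By Proposition \ref{P:tot}(ii), applied to $\B$, it equals $\mcN^*(\B)$. Using Proposition \ref{P:tot}(i) for both $\B$ and $\A$, we get equivalences
$$\mcD^*(\B)\longrightarrow\mcE^*(\B)/\mcN^*(\B)\xrightarrow{\ \rho\ }\mcE^*(\A)/\mcN^*(\A)\xrightarrow{\Tot}\mcD^*(\A).$$
On $\Ch^*(\B)$ their composite is $\Tot\circ c^{-1}$. By \eqref{E:Phi} the composite is isomorphic to $\Phi^*$, which proves (a).

The last assertion of the theorem is Proposition \ref{P:sharp} below.
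\end{proof}

\subsection{The number of terms cannot be reduced}

\begin{prop}\label{P:sharp}
Let $l\geq1$, and let $k$ be a field. There are a finite dimensional $k$-algebra, with category of finite dimensional modules $\A$, and an $l$-intermediate heart $\B\subset\mcD^b(\A)$ such that $\Phi^b$ is not an equivalence, although its essential image contains all complexes concentrated in $l-1$ consecutive degrees.
\end{prop}

\begin{proof}
\emph{The algebra.} Consider the $k$-linear category with object set $\bbZ\times\{0,1\}^2$ in which
$$\Hom\big((t,\alpha,\beta),(t',\alpha',\beta')\big)=k\quad\text{if }t'-t\in\{0,1\},\ \alpha\leq\alpha',\ \beta\leq\beta',$$
and all other Hom spaces are zero. Composition is multiplication in $k$ whenever the three spaces involved are nonzero. Let $\sfP$ be the full subcategory on the objects
$$\begin{array}{llll}
x_t=(t,0,1),&0\leq t\leq l-1,\qquad&y_t=(t,1,1),&1\leq t\leq l,\\
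x'_t=(t,0,0),&0\leq t\leq l-2,&y'_t=(t,1,0),&2\leq t\leq l.
\end{array}$$
Let $\A$ be the category of finite dimensional right $\sfP$-modules. We identify the objects of $\sfP$ with the projectives they represent. As $\sfP$ is directed, these generate $\mcD^b(\A)$. All maps below are given by $1\in k$.

\emph{A tilting complex for the unprimed objects.} Define complexes
$$X_i=[x_0\to\cdots\to x_i],\quad0\leq i\leq l-1;\qquad Y_j=[y_j\to\cdots\to y_l],\quad1\leq j\leq l,$$
with $x_t$ in degree $t+1-l$ and $y_t$ in degree $t-l$. They all lie in degrees $[1-l,0]$. Write $\Hom^\bullet$ for the cohomology of the hom complex $\homf$.

The complex $\homf(X_i,X_{i'})$ has a basis of identities, in degree $0$, and of arrows $x_t\to x_{t+1}$, in degree $1$. Its differential is surjective, with kernel $k$ if $i\geq i'$ and $0$ otherwise. In the same way, $\Hom^\bullet(Y_j,Y_{j'})$ is $k$, in degree $0$, if $j\geq j'$, and is zero otherwise. Clearly $\Hom^\bullet(Y_j,X_i)=0$. Finally, $\homf(X_i,Y_j)$ has the basis
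$$h_t\colon x_t\to y_t\quad(j\leq t\leq i),\qquad e_t\colon x_t\to y_{t+1}\quad(j-1\leq t\leq i),$$
in degrees $-1$ and $0$ respectively, and $Dh_t=e_{t-1}+e_t$. Its cohomology is concentrated in degree $0$.

Put $X=X_{l-1}$ and $Y=Y_1$, and let $M$ be the sum of all the other $X_i$ and $Y_j$. Then $\Hom^\bullet(M,X)$, $\Hom^\bullet(Y,M)$ and $\Hom^\bullet(Y,X)$ vanish. Also $\Hom^\bullet(X,Y)=k\phi$, where $\phi$ is homotopic to $\pm e_t$ for \emph{each} $t\in[0,l-1]$.

\emph{The heart.} Let $M'$ be the primed copy of $M$, and let $C$ be the cone of the natural map $M'\to M$. For a complex $N$ of unprimed objects we have $\Hom^\bullet(N,M')=0$ and $\Hom^\bullet(C,N)=0$. Also $\Hom^\bullet(M',C)=0$. So the graded morphisms from row to column are as follows:
$$\begin{array}{l|cccc}
&T_1&T_2&T_3&T_4\\ \hline
T_1=X&k&\Hom(X,M)&0&k\phi\\
T_2=C&0&\End(M)&\End(M)&0\\
T_3=M'[1]&0&0&\End(M)&\Hom(M,Y)\\
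T_4=Y[1]&0&0&0&k
\end{array}$$
All entries are in degree $0$, except that $\phi$ now has degree $-1$. The sum $T=\bigoplus T_i$ generates $\mcD^b(\A)$ as a thick subcategory, so it is a silting complex. By \cite{KY}, it defines a heart
$$\B=\{W\mid\Hom(T,W[i])=0\text{ for }i\neq0\}\cong\md\End(T),$$
and $\bbH^i$ corresponds to $\Hom(T,-[i])$. Since $T$ lies in degrees $[-l,0]$, we have $\A\subset\mcD_\B^{[0,l]}$. So $\B$ is $l$-intermediate by Lemma \ref{L:amplitude}.

If $T_4$ had enough cocycles, its identity would factor through an object of $\B$. This would force $\Hom(T_1,T_4[-1])=0$. By Lemma \ref{L:image}(i), $\Phi^b$ is not an equivalence.

\emph{Short complexes are in the image.} Let $W$ be concentrated in $l-1$ consecutive degrees, and let $g\colon Y\to W[i]$ be a chain map. There is a $t\in[0,l-1]$ such that $W[i]$ vanishes in degree $t+1-l$, and then $ge_t=0$. Hence $\phi$ acts by zero on $\Hom^\bullet(-,W)$.

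Let $\Gamma$ be the DG category with objects $T_1,\dots,T_4$ and with
$$\Gamma(T_1,T_1)=\Gamma(T_4,T_4)=k,\qquad\Gamma(T_i,T_j)=0\ \text{ for }i>j,$$
and $\Gamma(T_i,T_j)=\tau_{\leq0}\homf(T_i,T_j)$ in the remaining cases. By the table, it is quasi-equivalent to the full DG subcategory on the $T_i$. By \cite{Ke}, the functor $W\mapsto\homf(-,W)$ identifies $\mcD^b(\A)$ with the derived category of DG $\Gamma$-modules with finite dimensional cohomology. It identifies $\B$ with the modules whose cohomology is in degree $0$.

Form $\Gamma'$ by adjoining to $\Gamma(T_1,T_4)$ one basis element $\psi$ of degree $-2$, with $D\psi=\phi$. No compositions need to be defined, since $T_1$ is a source and $T_4$ is a sink. The projection $\Gamma'\to H^0\Gamma$ is a quasi-isomorphism.

A map of complexes of vector spaces that vanishes on cohomology is null-homotopic. So the action of $\Gamma$ on $\homf(-,W)$ extends to $\Gamma'$. This DG module is therefore quasi-isomorphic to a complex of $H^0\Gamma$-modules, which we may take to be bounded with finite dimensional terms. Its brutal truncations give a sequence as in Lemma \ref{L:image}(ii). Thus $W$ is in the essential image of $\Phi^b$.
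\end{proof}

\section{Derived equivalences between abelian categories}

\subsection{Finite amplitude is necessary}

\begin{prop}\label{P:necessary}
Let $\B\subset\mcD^b(\A)$ be any heart. Let $\Psi\colon\mcD^*(\B)\to\mcD(\A)$ be a triangle functor with $\Psi(X)\cong X$ for all $X\in\B$. If $*=+$, then $\B\subset\mcD^{\geq a}$ for some $a$. If $*=-$, then $\B\subset\mcD^{\leq b}$ for some $b$. If $*=\emptyset$, both conclusions hold.
\end{prop}

\begin{proof}
By duality and restriction, it is enough to treat $*=+$. Suppose there are $X_n\in\B$ and integers $k_1<k_2<\cdots$ with $H^{-k_n}(X_n)\neq0$. Let $X\in\mcD^+(\B)$ be the complex with zero differential that has $X_n$ in degree $k_n$, and let $W=\Psi(X)$. Each $X_n[-k_n]$ is a retract of $W$.

The inclusion of cocycles $Z^0(W)\to W$ is an epimorphism on $H^0$. Hence so is the composite $Z^0(W)\to X_n[-k_n]$, which is therefore nonzero. But the single object $Z^0(W)\in\A$ lies in $\mcD_\B^{\leq m}$ for some $m$, and $X_n[-k_n]\in\mcD_\B^{\geq k_n}$. This is a contradiction once $k_n>m$.
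\end{proof}

\subsection{Comparing boundedness conditions}

\begin{lem}\label{L:bounded}
An object $Y\in\mcD^-(\A)$ has bounded cohomology if and only if, for every $X\in\mcD^-(\A)$, we have $\Hom(X[n],Y)=0$ for $n\gg0$.
\end{lem}

\begin{proof}
Necessity is clear. If $Y$ is unbounded, choose integers $m_j\geq2j$, for $j\geq1$, with $H^{-m_j}(Y)\neq0$. Let $X$ have zero differential and the object $Z^{-m_j}(Y)$ in degree $-j$. Then $X[m_j-j]$ has the retract $Z^{-m_j}(Y)[m_j]$, which maps nontrivially to $Y$, and $m_j-j\geq j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:morita}]
Assume (d), and let $F$ be the equivalence. After a shift, $F$ identifies $\B$ with an $l$-intermediate heart in $\mcD^b(\A)$. This heart is effaceable, because the standard heart of $\mcD^b(\B)$ is. By Theorem \ref{T:equiv}, the functors $\Phi^*$ are equivalences. This gives (a), (b) and (c).

Proposition \ref{P:necessary} gives (c)$\Rightarrow$(d). Assume (a). By Lemma \ref{L:bounded}, the equivalence restricts to the bounded derived categories, and we use it to regard $\B$ as a heart in $\mcD^b(\A)$. Proposition \ref{P:necessary} gives $\B\subset\mcD^{\leq b}$ for some $b$. Applied to the inverse equivalence, it gives $\A\subset\mcD_\B^{\leq-a}$ for some $a$. By Lemma \ref{L:amplitude}, this means $\B\subset\mcD^{\geq a}$. So (d) holds. The implication (b)$\Rightarrow$(d) is dual.
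\end{proof}

\begin{rem}
The equivalences constructed from $F$ have DG lifts and agree with $F$ on $\B$. Suppose $F$ has a DG lift too. An exact functor out of the bounded derived $\infty$-category of $\B$ is determined by its restriction to $\B$ \cite[\S7.4]{BCKW}, and mapping spaces in a heart are discrete. Hence $\Phi^b\cong F$, up to the shift made in the proof. So an equivalence $\mcD^b(\B)\to\mcD^b(\A)$ with a DG lift extends to the unbounded derived categories (it is \emph{extendable} in the sense of \cite{PV}) if and only if it has finite amplitude. For $F$ without a DG lift, we claim only agreement on $\B$.
\end{rem}

\begin{cor}\label{C:automatic}
Suppose that $\A$ has countable products, or has countable coproducts, or is a length category with finitely many simple objects. If $\B$ is any abelian category with $\mcD^b(\B)\cong\mcD^b(\A)$, then $\mcD^*(\B)\cong\mcD^*(\A)$ for every $*$.
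\end{cor}

\begin{proof}
Regard $\B$ as a heart in $\mcD^b(\A)$. By Lemma \ref{L:amplitude} and Theorem \ref{T:morita}, we need only show that $\A\subset\mcD_\B^{[a,b]}$ for some $a,b$. In the third case it suffices to bound the simple objects. In the other two we use a familiar argument (compare \cite[Lemma 6.1]{MN}). If there were no bound, we could find $A_j\in\A$ with $\bbH^{n_j}(A_j)\neq0$ and $|n_j|\to\infty$. All the $A_j$ are retracts of one object of $\A$, and this contradicts the boundedness of the $t$-structure.
\end{proof}

\subsection{Two examples}\label{SS:examples}

Let $\Lambda_n$ be the path algebra over a field of the linearly oriented quiver of type $A_n$, and let $\Gamma_n=\Lambda_n/\rad^2\Lambda_n$. These algebras are derived equivalent, by means of a tilting complex made of shifted simple modules. The first is hereditary, and the second has global dimension $n-1$. By Corollary \ref{C:automatic} and its proof, there is an equivalence $\mcD(\md\Gamma_n)\cong\mcD(\md\Lambda_n)$ that restricts to the bounded derived categories.

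\begin{prop}
\begin{itemize}
\item[(i)] For $\A=\prod_n\md\Lambda_n$ and $\B=\prod_n\md\Gamma_n$, we have $\mcD(\B)\cong\mcD(\A)$, but $\mcD^*(\B)\not\cong\mcD^*(\A)$ for $*=b,+,-$.
\item[(ii)] For the subcategories $\A=\bigoplus_n\md\Lambda_n$ and $\B=\bigoplus_n\md\Gamma_n$ of finitely supported families, we have $\mcD^b(\B)\cong\mcD^b(\A)$, but $\mcD^*(\B)\not\cong\mcD^*(\A)$ for $*=\emptyset,+,-$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The unbounded derived category of a product is the product of the derived categories, so $\mcD(\B)\cong\mcD(\A)$. Since $\A$ is hereditary, every $X\in\mcD^b(\A)$ has $\Hom(X,X[i])=0$ for $i\gg0$. This fails for the object $(\Gamma_n/\rad\Gamma_n)_n$ of $\B$. So the bounded derived categories are not equivalent, and Theorem \ref{T:morita} rules out $*=\pm$.

(ii) The bounded derived categories are the direct sums of those of the components, so they are equivalent. No equivalence between them has finite amplitude, since $\A$ is hereditary and $\B$ has infinite global dimension. By Theorem \ref{T:morita}, it remains to show that any equivalence $\mcD(\B)\cong\mcD(\A)$ restricts to the bounded derived categories.

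We claim that, in either category, an object $Y$ is bounded if and only if $\End(Y)$ contains no infinite family of nonzero orthogonal idempotents. If $Y$ is bounded, then $\End(Y)$ is finite dimensional. If infinitely many components of $Y$ are not acyclic, the projections onto them form such a family. In the remaining case some component is unbounded. It corresponds to an unbounded object of $\mcD(\md\Lambda_n)$, which is isomorphic to a complex with zero differential because $\Lambda_n$ is hereditary. The projections onto its nonzero terms form the required family.
\end{proof}

\end{document}
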